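\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\define}{\overset{\mathrm{def}}{=}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
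\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{subsection}

\title{Raviolo vertex algebras at the cochain level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garner and Williams proved that raviolo vertex algebras are equivalent to $1$-shifted Poisson vertex algebras.
We decide, in every dimension, whether this equivalence survives at the cochain level.
We construct a dg operad of operator products on $\R^m\times\C^n$ and show that for $m,n\geq1$ its cohomology governs $(m+n-1)$-shifted Poisson vertex algebras.
Apart from the case of ordinary vertex algebras, this operad is formal exactly when $m\geq 2$.
For $m=1$ the failure is already visible on graded algebras: we give an explicit raviolo vertex algebra which is not the cohomology of any algebra over the dg operad.
\end{abstract}

\maketitle
\tableofcontents

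Our aim is to determine how much is lost when the local operators of a holomorphic-topological quantum field theory are described by the operations that survive in cohomology.
For a topological theory on $\R^m$ with $m\geq2$, the answer comes from the formality of the little disks operad \cite{Kon,Tam}.
The cochain-level theory is the homotopy theory of shifted Poisson algebras, and every shifted Poisson algebra is the cohomology of an algebra over little disks.

On $\R\times\C$, Garner and Williams \cite{GW} organize the cohomology of local operators into a \emph{raviolo vertex algebra}.
Their main structure theorem \cite[Section 3.5]{GW} identifies these with the $1$-shifted Poisson vertex algebras of \cite{OY}.
Their fields depend on the cohomology of the raviolo, and they leave open the refinement that uses its derived functions.
Alfonsi, Kim and Young \cite{AKY} have since built such a refinement for current algebras.
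The question we answer is whether the structure theorem itself refines, that is, whether the operad of cochain-level operator products is formal.

Earlier work suggests that the number $m$ of topological directions should decide the matter.
Gaiotto, Kulp and Wu \cite{GKW} propose an analog of formality for $m\geq2$, and the corresponding vanishing of Feynman integrals is proved in \cite{BG,WW}.
For factorization algebras of $D$-modules, Butson \cite{But} discusses the relation with shifted coisson algebras through an additivity theorem of Rozenblyum.
Closest to us is the work of Li, Yang and Zhou \cite{LYZ}.
They compute the cohomology ring of each configuration space of $\R^m\times\C^n$, and prove that its commutative dg algebra of forms is formal for $m\geq2$ and is not formal for $m=1$ or for $m=0$, $n\geq2$.
They leave the operad structure to future work.
Their obstruction concerns the wedge product of forms, which the operad forgets, so it does not rule out an equivalence of categories of algebras.

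In Section \ref{sec:operad} we construct a dg operad $\cR_{m,n}$, dual to derived algebraic functions on the configuration spaces of $\R^m\times\C^n$.
It combines the polysimplicial model of Felder, Gui and Young \cite{FGY} with the cooperad of expansions which Hortsch, Kriz and Pultr \cite{HKP} use to describe vertex algebras.
All of our results concern this algebraic operad; we do not compare it with analytic factorization algebras.

In Section \ref{sec:pva} we study its cohomology.
Our first main result (Theorem \ref{thm:pva}) says that for $m,n\geq1$ the algebras over $H^\bullet(\cR_{m,n})$ with poles of finite order are the $(m+n-1)$-shifted Poisson vertex algebras.
For $m=n=1$ these are the raviolo vertex algebras, so this extends the structure theorem of \cite{GW} to all holomorphic-topological dimensions.

Section \ref{sec:formality} contains the second main result (Theorem \ref{thm:main}): for $n\geq1$, the operad $\cR_{m,n}$ is formal if and only if $m\geq2$ or $(m,n)=(0,1)$.
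Thus the structure theorem refines to cochains whenever there are two topological directions, and it does not refine in the three-dimensional setting where it was found.

In Section \ref{sec:lift} we treat $m=1$, where we prove more than non-formality.
To a positively graded Lie algebra $\fg$ we attach a shifted Poisson vertex algebra $\cV_\fg$, a current algebra supported on a topological line.
Our third main result (Theorem \ref{thm:obstruction}) is that $\cV_\fg$ can be the cohomology of an $\cR_{1,n}$-algebra only if the bracket of $\fg$ is the commutator of an associative product on $\fg$.
This fails for a four-dimensional nilpotent Lie algebra.
The resulting raviolo vertex algebra is finitely generated, with non-negative spins and finite-dimensional spin spaces, and it has no cochain-level lift.

\section{The raviolo operad}
\label{sec:operad}

Fix $m\geq0$ and $n\geq1$, and put $s=m+n-1$.
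We work over $\C$ with cohomological gradings.
Operads are indexed by finite sets, including the empty set, and $I\circ_iJ$ denotes $(I-\{i\})\sqcup J$.
A dg operad is \emph{formal} if a zigzag of quasi-isomorphisms of dg operads connects it to its cohomology.

\subsection{The topological directions}
\label{sec:top}

A \defterm{reduced Hopf cooperad} is a cooperad $\cQ$ in non-negatively graded unital commutative dg algebras with $\cQ(I)=\C$ for $|I|\leq1$.
Cocomposition with the empty set gives a map $\cQ(I')\to\cQ(I)$ for each $I'\subset I$.
These are the Hopf $\Lambda$-cooperads of \cite{Fre}.
We model the configuration spaces of $\R^m$ by the following one.
\begin{itemize}
\item $\cQ_0(I)=0$ for $|I|\geq2$.
\item $\cQ_1(I)$ is the algebra of functions on the set of total orders of $I$, so that $\cQ_1$ is dual to the associative operad.
\item For $m\geq2$, $\cQ_m$ is the complexified Sullivan model of the little $m$-disks operad constructed in \cite{Fre}.
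\end{itemize}
We use the formality of little disks in the following form.

\begin{theorem}[\cite{Fre} for $m=2$, \cite{FW} for $m\geq3$]
\label{thm:FW}
For $m\geq2$, a zigzag of quasi-isomorphisms of reduced Hopf cooperads connects $\cQ_m$ to $H^\bullet(\cQ_m)$.
\end{theorem}

For $m\geq1$ we choose a cocycle $\omega_{12}=(-1)^m\omega_{21}\in\cQ_m(\{1,2\})$ of degree $m-1$.
It represents the volume class of $S^{m-1}$ if $m\geq2$, and it takes the values $\pm\frac12$ on the two orders if $m=1$.
For a forest $F$ on the vertex set $I$, with edges ordered and oriented, let $\omega_F=\prod_{e\in F}\omega_e$.

We recall the following facts from \cite{Coh,Sin}.
For $m\geq2$ the dual of $H^\bullet(\cQ_m)$ is the operad $e_m$ of unital Poisson algebras with bracket of degree $1-m$.
A monomial $T\in e_m(I)$ is a binary tree whose vertices are products and brackets.
Say that $F$ \emph{fits} $T$ if sending each edge to the vertex at which its two ends meet is a bijection from the edges of $F$ to the brackets of $T$.
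Then $\langle T,\omega_F\rangle$ is $\pm1$ if $F$ fits $T$, and is zero otherwise.

Order $I$.
A \defterm{chain forest} is a graph on $I$ each of whose components is a path $i_1-i_2-\cdots-i_k$, $k\geq1$, ending at its largest vertex $i_k$, the \emph{root}.
We orient edges towards the root.
Let $T_F$ be the product over the components of $F$ of the brackets $[i_1,[i_2,\dots[i_{k-1},i_k]\dots]]$.
The only chain forest that fits $T_F$ is $F$.

For every $m\geq1$, \emph{the classes $\omega_F$ of chain forests form a basis of $H^\bullet(\cQ_m(I))$}.
For $m\geq2$ this is in \cite{Sin}.
For $m=1$, cf.\ \cite{VG}, read the brackets as commutators.
The formula for $\langle T,\omega_F\rangle$ then still holds as long as $F$ has no more edges than $T$ has brackets.
Hence the matrix $\langle T_F,\omega_{F'}\rangle$ is triangular and invertible, and there are exactly $|I|!$ chain forests.

We also need configurations in which only some pairs of points are kept apart.
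For a graph $G$ on $I$ define
\[
\cQ[G]\define\colim_{C}\cQ(C),
\]
where $C$ runs over the cliques of $G$, including the empty one, and the colimit is taken in unital commutative dg algebras.
A \defterm{cluster graph} is a disjoint union of complete graphs.
If $G$ is a cluster graph with components $C_1,\dots,C_k$, then
\begin{equation}
\label{eq:cluster}
\cQ[G]=\cQ(C_1)\otimes\cdots\otimes\cQ(C_k).
\end{equation}

Let $G\circ_iH$ be the graph obtained by replacing the vertex $i$ of $G$ by a graph $H$ on $J$ and joining all of $J$ to the neighbors of $i$.
Each of its cliques is either a clique of $G$ avoiding $i$, or is $C\circ_iC'$ for cliques $C\ni i$ of $G$ and $C'\neq\emptyset$ of $H$.
The cocompositions of $\cQ$ commute with inclusions of cliques, by coassociativity.
They therefore define algebra maps
\begin{equation}
\label{eq:graphcocomp}
\cQ[G\circ_iH]\to\cQ[G]\otimes\cQ[H].
\end{equation}
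These are natural in $G,H$ and coassociative, since this is so on each of the generating algebras $\cQ(C)$.

\subsection{An algebraic model}

Let $\cO(I)=\C[z_i^r: i\in I,\ 1\leq r\leq n]$, and write $z_e=z_{ij}=z_i-z_j$ for a pair $e=(i,j)$.
Let $\Delta_I$ be the product of one $n$-simplex for each unordered pair $e$ in $I$, with barycentric coordinates $t_e^0,\dots,t_e^n$.
A face $c$ of $\Delta_I$ is a choice of a nonempty set $c(e)\subset\{0,\dots,n\}$ for each $e$.
To it we attach a graph and a ring,
\[
G(c)=\{e: 0\in c(e)\},\qquad \cO_c=\cO(I)\big[1/z_e^r: r\in c(e),\ r\geq1\big].
\]
Let $\dR(c)$ be the algebra of polynomial differential forms on $c$.

Suppose $M$ is a functor from graphs on $I$, ordered by inclusion, to cochain complexes.
We write $\Tot(M)$ for the complex of families
\[
\gamma_c\in\dR(c)\otimes M(G(c))\otimes\cO_c
\]
such that, for every face $c'\subset c$, the restriction of $\gamma_c$ to $c'$ is the image of $\gamma_{c'}$.

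\begin{dfn}
The commutative dg algebra of \defterm{derived functions on configurations of $I$} is $\cA(I)=\Tot(\cQ_m[-])$.
It has a further grading $\cA(I)=\bigoplus_d\cA(I)_d$ by total degree in the $z_i^r$, which we call \defterm{polynomial degree}.
\end{dfn}

The geometry behind this definition is as follows.
Two points of $\R^m\times\C^n$ are distinct if they differ in $\R^m$, recorded by the label $0$, or in a coordinate $z^r$, recorded by the label $r$.
So the vertices of $\Delta_I$ index an open cover of the configuration space, the faces index the intersections, and $\Tot$ is the Thom--Whitney complex of the cover.
We have put $\cQ_m[G]$ in place of cochains on the space of maps $I\to\R^m$ separating the edges of $G$.
The two agree on cluster graphs by \eqref{eq:cluster}, and the next lemma shows that only these graphs matter.

For $m=0$ only the faces with all $t^0_e=0$ contribute, and $\cA(I)$ is the model of \cite{FGY}.
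For $m=n=1$ and two points we obtain forms on two intervals joined at one end, with a pole in $z_{12}$ allowed except at the two free ends.
Up to subdivision and completion, this is the model of the raviolo in \cite{AKY}.

Polynomial forms on the boundary of a product of simplices extend to its interior.
Filtering by skeleta therefore gives a finite filtration of $\Tot(M)$ with associated graded
\begin{equation}
\label{eq:gr}
\bigoplus_c\dR(c,\pd c)\otimes M(G(c))\otimes\cO_c .
\end{equation}

\begin{lemma}
\label{lem:cluster}
If a natural transformation $M\to M'$ is a quasi-isomorphism on every cluster graph, then $\Tot(M)\to\Tot(M')$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Passing to the cone, we assume that $M$ is acyclic on cluster graphs and show that $X=\Tot(M)$ is acyclic.
By \eqref{eq:gr}, $X$ is a complex of flat modules over $\cO=\cO(I)$, and $X\otimes_\cO L$ is given by the same construction with $\cO_c\otimes_\cO L$ in place of $\cO_c$.

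Let $\fp$ be a prime ideal with residue field $k$, and let $S_e=\{r: z^r_e\notin\fp\}$.
Then $\cO_c\otimes k$ is $k$ if $c(e)\subset\{0\}\cup S_e$ for all $e$, and is zero otherwise.
So only the faces of $\Delta'=\prod_e\Delta^{\{0\}\cup S_e}$ contribute to $X\otimes k$.
Choose a vertex $v$ of $\Delta'$ with $v(e)\in S_e$ whenever $S_e\neq\emptyset$.
The graph $G(v)$ consists of the pairs with $z_i\equiv z_j$ modulo $\fp$, so it is a cluster graph, and it is contained in $G(c)$ for every face $c$ of $\Delta'$.
The linear contraction of $\Delta'$ to $v$ moves $c$ inside the face $c\cup v$, and $G(c\cup v)=G(c)$.
Its Poincar\'e homotopy operator thus acts on $X\otimes k$ and retracts it to $M(G(v))\otimes k$.
Hence $X\otimes k$ is acyclic.

If $X$ were not acyclic, choose an ideal $\fp$ maximal among those with $X/\fp X$ not acyclic.
For $f\notin\fp$, tensor $X$ with
\[
0\to\cO/(\fp:f)\xrightarrow{\ f\ }\cO/\fp\to\cO/(\fp,f)\to0 .
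\]
Maximality shows that $(\fp:f)=\fp$ and that $f$ acts invertibly on $H^\bullet(X/\fp X)$.
So $\fp$ is prime and $H^\bullet(X/\fp X)=H^\bullet(X\otimes k)=0$, a contradiction.
\end{proof}

\subsection{Expansions}

There is an affine map $\Delta_I\times\Delta_J\to\Delta_{I\circ_iJ}$.
Pairs inside $J$ or inside $I-\{i\}$ keep their coordinates, and a mixed pair $\{k,j\}$ with $j\in J$ receives the coordinates of $\{k,i\}$.
The smallest face containing the image of $c\times c'$ has graph $G(c)\circ_iG(c')$.
Pull back forms along this map, apply \eqref{eq:graphcocomp}, substitute $z_j=z_i+z'_j$ for $j\in J$, and expand each $1/(z^r_{ki}-z'^{\,r}_j)$ in powers of $z'_j$.
The result is a map of dg algebras, the \defterm{expansion}
\[
\cA(I\circ_iJ)\to\prod_{d\gg-\infty}\cA(I)\otimes\cA(J)_d .
\]
Each of the three ingredients is equivariant, counital and coassociative; for the functions this is the compatibility of iterated Taylor expansions, as in \cite{HKP}.
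A functional supported in finitely many polynomial degrees sees only finitely many factors of the product.
We can therefore dualize.

\begin{dfn}
The \defterm{raviolo operad} $\cR=\cR_{m,n}$ is the dg operad
\[
\cR(I)=\bigoplus_d\cA(I)_d^*,
\]
with composition dual to expansion.
\end{dfn}

The operad $\cR$ lies in non-positive cohomological degrees.
We have $\cR(\emptyset)=\C$, spanned by the vacuum.
In arity one it is $\C[\pd_1,\dots,\pd_n]$, where $\langle e^{\tau\cdot\pd},g\rangle=g(\tau)$.
An element of $\cR(I)$ should be thought of as a mode of the operator product $\prod_iY(v_i,z_i)|0\rangle$.

\subsection{Propagators}

On the $n$-simplex consider the Whitney forms
\[
\eta_{r_0\dots r_k}=k!\sum_{l=0}^k(-1)^lt^{r_l}\,\dd t^{r_0}\cdots\widehat{\dd t^{r_l}}\cdots\dd t^{r_k}.
\]
Such a form is antisymmetric in its indices and vanishes on any face that does not contain all of them.
Moreover $\int\eta_{0\dots n}=1$ and
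\begin{equation}
\label{eq:whitney}
\dd\eta_{r_0\dots r_k}=\sum_r\eta_{rr_0\dots r_k}.
\end{equation}
Let $m\geq1$.
We define cocycles $\Omega^\alpha_{ij}\in\cA(\{i,j\})$ of degree $s$, for multi-indices $\alpha$, by
\[
\Omega_{ij}(\xi)=\sum_\alpha\xi^\alpha\,\Omega_{ij}^\alpha\define\frac{\eta_{0\dots n}\,\omega_{ij}}{\prod_{r}(z^r_{ij}-\xi^r)} .
\]
They satisfy $\Omega_{ji}(\xi)=(-1)^{s+1}\Omega_{ij}(-\xi)$.
For $m=n=1$ they correspond to the classes of the same name in \cite{GW}.
The following is the counterpart in our model of the cohomology computation in \cite{LYZ}.

\begin{prop}
\label{prop:basis}
For $m\geq1$, a basis of $H^\bullet(\cA(I))$ is given by the classes
\[
z^\beta\prod_{e\in F}\Omega_e^{\alpha_e},
\]
where $F$ is a chain forest and $z^\beta$ is a monomial in the coordinates of its roots.
In cohomology $z_e^r\,\Omega_e(\xi)=\xi^r\,\Omega_e(\xi)$.
\end{prop}

\begin{proof}
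Let $\mathbf 1_F(G)$ be $\C$ if $G\supset F$ and zero otherwise.
The cocycles $\omega_F$ define a natural transformation
\[
\bigoplus_F\mathbf 1_F[-(m-1)|F|]\to\cQ_m[-],
\]
where $F$ runs over chain forests and $|F|$ is the number of edges.
By \eqref{eq:cluster} and the basis of Section \ref{sec:top}, it is a quasi-isomorphism on cluster graphs.
By Lemma \ref{lem:cluster} it remains to compute the cohomology of $\Tot(\mathbf 1_F)$.

By \eqref{eq:gr}, integration over faces is a quasi-isomorphism from $\Tot(\mathbf 1_F)$ to its cellular cochain complex.
This complex is a tensor product over $\cO(I)$ with one factor for each pair $e$.
If $e\notin F$, the factor is the \v{C}ech complex of the sequence $1,z_e^1,\dots,z_e^n$, which is homotopy equivalent to $\cO(I)$.
If $e\in F$, it is
\[
\cO(I)\to\bigoplus_r\cO(I)[1/z^r_e]\to\cdots\to\cO(I)[1/z^1_e\cdots z_e^n].
\]
The $z_e$ for $e\in F$, together with the positions of the roots, form a system of linear coordinates.
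The cohomology of the tensor product therefore lies in degree $n|F|$.
It is the space of polynomials in the roots and Laurent polynomials in the $z_e$, modulo those monomials in which some $z^r_e$ has a non-negative exponent.
Both assertions follow.
\end{proof}

\section{Comparison with shifted Poisson vertex algebras}
\label{sec:pva}

In this section $m\geq1$, and $\cP=H^\bullet(\cR)$.
By Proposition \ref{prop:basis}, $\cP(I)$ lies in degrees $0,-s,-2s,\dots$, and its degree zero part is the graded dual of $\cO(I)$.
We give each homogeneous piece of $\cP(I)$ the topology of pointwise convergence.
Composition is dual to expansion, so it is continuous in each variable.

\subsection{Products and brackets}

\begin{dfn}
\label{dfn:pva}
An \defterm{$s$-shifted Poisson vertex algebra} in $n$ variables is a unital graded commutative algebra $\cV$ with a bracket $\cV\otimes\cV\to\cV[\lambda_1,\dots,\lambda_n]$ of degree $-s$, and with commuting degree zero operators $\pd_1,\dots,\pd_n$ that are derivations of both product and bracket, such that
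\begin{align*}
[\pd_ru\,{}_\lambda\, v]&=-\lambda_r[u\,{}_\lambda\, v],\\
[v\,{}_\lambda\, u]&=\pm[u\,{}_{-\lambda-\pd}\,v],\\
[u\,{}_\lambda\,[v\,{}_\nu\, w]]&=\pm[[u\,{}_\lambda\, v]\,{}_{\lambda+\nu}\,w]\pm[v\,{}_\nu\,[u\,{}_\lambda\, w]],\\
[u\,{}_\lambda\, vw]&=[u\,{}_\lambda\, v]w\pm v[u\,{}_\lambda\, w].
\end{align*}
The signs are those of the skew-symmetry, Jacobi and Leibniz relations in an $e_{s+1}$-algebra.
\end{dfn}

For $s=n=1$ this is a $1$-shifted Poisson vertex algebra in $\lambda$-bracket notation, and hence a raviolo vertex algebra by \cite[Section 3.5]{GW}.

Define $\mu\in\cP(\{1,2\})$ of degree zero, and a power series $\ell(\lambda)$ with coefficients of degree $-s$, by
\[
\langle\mu,g\rangle=g(0,0),\qquad\langle\ell(\lambda),g\,\Omega_{12}(\xi)\rangle=e^{\lambda\cdot\xi}g(\xi,0),
\]
for polynomials $g(z_1,z_2)$.
This is consistent by Proposition \ref{prop:basis}.
Let $T$ be a monomial in $e_{s+1}(I)$.
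Write $T(\lambda)$ for the composite in $\cP$ obtained by putting $\mu$ at each product and $\ell(\lambda_v)$ at each bracket $v$.

\begin{lemma}
\label{lem:pairing}
For every forest $F$ and $g\in\cO(I)$,
\[
\Big\langle T(\lambda),\,g\prod_{e\in F}\Omega_e(\xi_e)\Big\rangle=\langle T,\omega_F\rangle\,\exp\Big(\sum_v\lambda_v\cdot\zeta_v\Big)\,g(z),
\]
where the pairing on the right is that of $e_{s+1}$.
Here $z_i$ is the sum of $\zeta_v$ over the brackets $v$ having $i$ in their first argument.
When $F$ fits $T$, the $\zeta_v$ are determined by the equations $z_e=\xi_e$.
\end{lemma}

\begin{proof}
Expand along all vertices of $T$.
The position of a leaf becomes a sum of variables, one for each vertex between it and the output.
The factor $\Omega_e(\xi_e)$ becomes a propagator at the vertex where the ends of $e$ meet, with $\xi_e$ shifted by the variables of the vertices nearer the leaves.
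For degree reasons the pairing vanishes unless $F$ fits $T$.
If it does, evaluate the vertices in turn, starting from the output.
A product sets both of its variables to zero.
A bracket sets its second variable to zero, sets its first variable $\zeta_v$ to the solution of $z_e=\xi_e$, and multiplies by $e^{\lambda_v\cdot\zeta_v}$.
The sign comes from reordering and reorienting the propagators.
They have the same degree and symmetry as the generators of $H^\bullet(\cQ_{s+1})$, so the sign is $\langle T,\omega_F\rangle$.
\end{proof}

\begin{lemma}
\label{lem:relations}
The vacuum, $\pd_r$, $\mu$ and $\ell(\lambda)$ satisfy the relations of Definition \ref{dfn:pva} in $\cP$.
\end{lemma}

\begin{proof}
Composites of $\mu$ and the vacuum are evaluations at $z=0$, so $\mu$ is commutative, associative and unital.
The map $p\mapsto p\circ_i\pd_r$ is dual to $\pd/\pd z_i^r$, and $p\mapsto\pd_r\circ p$ is dual to $\sum_i\pd/\pd z^r_i$.
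Hence $\pd_r$ is a derivation of every operation.
Also
\[
\Big\langle\ell(\lambda),\frac{\pd}{\pd z_1^r}\big(g\,\Omega_{12}(\xi)\big)\Big\rangle
=e^{\lambda\cdot\xi}\frac{\pd g(\xi,0)}{\pd\xi^r}-\frac{\pd}{\pd\xi^r}\big(e^{\lambda\cdot\xi}g(\xi,0)\big)
=-\lambda_re^{\lambda\cdot\xi}g(\xi,0),
\]
which is the first displayed relation.

For the other three we use Lemma \ref{lem:pairing}.
In each relation, every term $T$ pairs to $\langle T,\omega_F\rangle$ times one common function.
For skew-symmetry this function is $e^{-\lambda\cdot\xi}g(0,-\xi)$.
For the Jacobi identity it is $e^{\lambda\cdot z_1+\nu\cdot z_2}g(z)$ at the point where $z_3=0$ and $z_e=\xi_e$.
For the Leibniz rule it is $e^{\lambda\cdot\xi}g(\xi,0,0)$.
The three relations thus follow from those of $e_{s+1}$.
\end{proof}

\subsection{Locality}

For a chain forest $F$, let $T_F(\lambda,\tau)$ be obtained from $T_F(\lambda)$ by applying $e^{\tau_j\cdot\pd}$ to the factor with root $j$.
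By Lemma \ref{lem:pairing} it vanishes on the basis classes of all other chain forests, and
\begin{equation}
\label{eq:dual}
\Big\langle T_F(\lambda,\tau),\,z^\beta\prod_{e\in F}\Omega_e(\xi_e)\Big\rangle=\pm\tau^\beta\exp\Big(\sum_e\Lambda_e\cdot\xi_e\Big).
\end{equation}
Here $\Lambda_e$ is the sum of the first $l$ bracket variables of a component when $e$ is its $l$th edge.
The change of variables from $\lambda$ to $\Lambda$ is invertible.
So the Taylor coefficients $p_M$ of the series $T_F(\lambda,\tau)$, which we call \defterm{normal monomials}, are dual to a homogeneous basis $\{\gamma_M\}$ of $H^\bullet(\cA(I))$.
Every $p\in\cP(I)$ is the convergent sum $\sum_M\langle p,\gamma_M\rangle p_M$.

Call the total degree of $M$ in $\lambda$ its \emph{order}.
In each polynomial degree there are finitely many $M$ of order at most $N$.
The $\gamma_M$ of order at most $N$ span a finitely generated $\cO(I)$-submodule, and these submodules exhaust $H^\bullet(\cA(I))$.

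\begin{dfn}
A graded $\cP$-algebra $\cV$ is \defterm{local} if for each $v\in\cV^{\otimes I}$ there is a finitely generated $\cO(I)$-submodule of $H^\bullet(\cA(I))$ such that $p(v)=0$ for all $p$ vanishing on it.
\end{dfn}

This says that operator products have poles of finite order.
Equivalently, $p_M(v)=0$ for $M$ of large order, and
\begin{equation}
\label{eq:action}
p(v)=\sum_M\langle p,\gamma_M\rangle\,p_M(v).
\end{equation}

\begin{theorem}
\label{thm:pva}
Let $m,n\geq1$.
The operations $\pd_r,\mu,\ell(\lambda)$ identify the category of local $H^\bullet(\cR_{m,n})$-algebras with the category of $(m+n-1)$-shifted Poisson vertex algebras in $n$ variables.
\end{theorem}

\begin{proof}
Let $\cV$ be local.
Its bracket is polynomial in $\lambda$.
The only infinite sum among the relations of Lemma \ref{lem:relations} occurs in skew-symmetry, and it is a sum of normal monomials.
By \eqref{eq:action} the relations hold in $\cV$, and the resulting Poisson vertex algebra determines the action of $\cP$.
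The same formula shows that the two notions of morphism agree.

Conversely, let $\cV$ be a shifted Poisson vertex algebra.
Define $p_M(v)$ using its operations, and $p(v)$ by \eqref{eq:action}.
The sum is finite, and $p\mapsto p(v)$ is continuous on each homogeneous piece when $\cV$ is discrete.

We claim that if $p$ is any composite of generators, then $p(v)$ is the same composite computed in $\cV$.
After removing vacua, $p$ is a Poisson monomial decorated with derivatives and with indices on its brackets.
In $e_{s+1}$, finitely many applications of the relations express the underlying monomial in terms of the $T_F$.
Each application lifts to decorated monomials: push the derivatives towards the leaves, and then use the corresponding relation of Definition \ref{dfn:pva}.
At the end, move the derivatives out of the brackets.
This expresses $p$ in normal monomials in finitely many rounds.
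Each round is an identity in $\cP$, with convergent sums of one polynomial degree, and an identity on $v$, with finite sums.
The claim follows from the continuity of $p\mapsto p(v)$.

By the claim, the action is compatible with permutations and with compositions of normal monomials.
By continuity in each variable the same holds for all elements of $\cP$.
The algebra is local by construction.
\end{proof}

\begin{dfn}
A \defterm{derived raviolo vertex algebra} on $\R^m\times\C^n$ is a dg algebra over $\cR_{m,n}$ whose cohomology is local.
A shifted Poisson vertex algebra \defterm{lifts} if it is isomorphic to the cohomology of a derived raviolo vertex algebra.
\end{dfn}

We impose no finiteness condition and no spin grading on cochains.
The obstruction to lifting in Section \ref{sec:lift} therefore persists if such conditions are added.

\section{Formality}
\label{sec:formality}

\subsection{The classification}

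\begin{theorem}
\label{thm:main}
Let $m\geq0$ and $n\geq1$.
The dg operad $\cR_{m,n}$ is formal if and only if $m\geq2$ or $(m,n)=(0,1)$.
\end{theorem}

The operad $\cR_{0,1}$ lies in degree zero, so it is formal.
The remaining cases are Propositions \ref{prop:formal} and \ref{prop:zero} and Corollary \ref{cor:counter}.

We pass from operads to algebras by a theorem of Hinich \cite[Theorem 4.7.4]{Hin}: in characteristic zero, restriction along a quasi-isomorphism of dg operads is an equivalence between the homotopy categories of algebras.
If $\cR$ is formal, we may compose the zigzag with an automorphism of $H^\bullet(\cR)$ so that it induces the identity on cohomology.
It follows that \emph{if $\cR$ is formal, then every graded $H^\bullet(\cR)$-algebra is the cohomology of an $\cR$-algebra}.

\subsection{Two or more topological directions}

We deduce formality from a weight grading carried by the topological directions.
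For little disks, this use of weights appears in \cite{Pet,BH}.

\begin{prop}
\label{prop:formal}
If $m\geq2$ then $\cR_{m,n}$ is formal, by a zigzag that preserves polynomial degree.
\end{prop}

\begin{proof}
The construction of $\cR$ is functorial in the reduced Hopf cooperad $\cQ$.
It preserves quasi-isomorphisms by \eqref{eq:cluster} and Lemma \ref{lem:cluster}.
By Theorem \ref{thm:FW} we may therefore replace $\cQ_m$ by $\cQ=H^\bullet(\cQ_m)$.

Now $\cQ[G]$ has zero differential and is generated by finitely many square-zero elements $\omega_e$.
Give these weight one.
This defines a finite grading on each $\cA(I)$, preserved by the differential and by expansions, and so a grading $\cR=\bigoplus_w\cR^{(w)}$ of dg operads.
By Proposition \ref{prop:basis}, the cohomology of $\cR^{(w)}$ lies in degree $-sw$.

Let $\cR'\subset\cR$ consist, in weight $w$, of all elements of degree less than $-sw$ and the cocycles of degree $-sw$.
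This is a dg suboperad.
Its inclusion in $\cR$ and its projection to $H^\bullet(\cR)$ are quasi-isomorphisms of operads.
\end{proof}

\begin{corollary}
For $m\geq2$, the homotopy category of derived raviolo vertex algebras on $\R^m\times\C^n$ is equivalent to that of dg $\cP$-algebras with local cohomology, compatibly with taking cohomology.
In particular, every $(m+n-1)$-shifted Poisson vertex algebra in $n$ variables lifts.
\end{corollary}

\subsection{Spectator points}

For $m\leq1$ our obstructions come from one sequence of cochains.
Consider the ordered set $I_k=\{x<1<\dots<k<y\}$, for $0\leq k\leq n$.
The cochains will be singular only in $z_{xy}$, so that the points $1,\dots,k$ are spectators.
For $S=\{r_1<\dots<r_k\}\subset\{1,\dots,n\}$ put
\[
D_S=\det\big(z_j^{r_l}-z_y^{r_l}\big)_{1\leq j,l\leq k},\qquad z_{xy}^S=\prod_{r\in S}z_{xy}^r .
\]
Using the Whitney forms on the simplex of the pair $\{x,y\}$, define
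\[
\Phi_k\define\sum_{|S|=k}\eta_{0S}\,\omega_{xy}\,\frac{D_S}{z_{xy}^S}\quad(m=1),\qquad
\Phi_k\define\sum_{|S|=k}\eta_{S}\,\frac{D_S}{z_{xy}^S}\quad(m=0,\ k\geq1).
\]
The vanishing of Whitney forms on faces shows that $\Phi_k\in\cA(I_k)$.
It has cohomological degree $k+m-1$ and polynomial degree zero.
Let $\rho\Phi_k\in\cA(I_{k-1})$ be obtained by setting $z_1=z_x$ and renumbering the other spectators.

\begin{lemma}
\label{lem:descent}
We have $\dd\Phi_n=0$.
If $m=1$, then $\rho\Phi_k=-\dd\Phi_{k-1}$ for $k\geq1$.
If $m=0$, then $\rho\Phi_1=1$ and $\rho\Phi_k=\dd\Phi_{k-1}$ for $k\geq2$.
\end{lemma}

\begin{proof}
The form in $\Phi_n$ has top degree; recall that $t^0=0$ when $m=0$.
Expanding the determinant along its first row gives
\[
\rho D_S=\sum_l(-1)^{l-1}z_{xy}^{r_l}D_{S-\{r_l\}}.
\]
For $|S'|=k-1$, the form multiplying $D_{S'}/z_{xy}^{S'}$ in $\rho\Phi_k$ is therefore $\sum_r\eta_{0rS'}\,\omega_{xy}$ if $m=1$, and $\sum_r\eta_{rS'}$ if $m=0$.
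Now use \eqref{eq:whitney} and $\sum_rt^r=1$.
\end{proof}

\begin{lemma}
\label{lem:spectator}
Let $J\subsetneq I_k$ be an interval with $|J|\geq2$, and let $p\circ q\in\cR(I_k)$ be a composite with $q\in\cR(J)$.
\begin{enumerate}
\item If $q$ has nonzero cohomological degree, then $\langle p\circ q,\Phi_k\rangle=0$.
\item Suppose that $|J|=2$, and that $q$ has degree zero and restricts on $\cO(J)$ to evaluation at the origin.
Then $\langle p\circ q,\Phi_k\rangle$ is $\langle p,\rho\Phi_k\rangle$ if $J=\{x,1\}$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The interval $J$ does not contain both $x$ and $y$.
So in the expansion of $\Phi_k$, the tensor factor belonging to $J$ lies in $\cO(J)$.
This proves (1).
In (2), pairing with $q$ sets the two positions in $J$ equal.
Unless $J=\{x,1\}$, each $D_S$ then has two equal rows or a zero row.
\end{proof}

\subsection{No topological direction}

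\begin{prop}
\label{prop:zero}
For $n\geq2$ the operad $\cR_{0,n}$ is not formal.
\end{prop}

\begin{proof}
A cocycle of degree zero in $\cA(I)$ is a rational function lying in both $\cO(I)[1/z^1_e]_e$ and $\cO(I)[1/z^2_e]_e$.
Thus $H^0(\cA(I))=\cO(I)$, and evaluation at the origin is an associative product $\mu\in H^0(\cR)$.

Suppose that $\cR$ is formal.
The $A_\infty$ operad is cofibrant, so the map from it to $H^\bullet(\cR)$ defined by $\mu$ lifts to $\cR$.
We obtain elements $\mu_k$ of arity $k\geq2$ and degree $2-k$, with $\mu_2$ representing $\mu$ and
\[
\dd\mu_k=\sum_{i+j=k+1}\ \sum_{l=1}^{i}\pm\mu_i\circ_l\mu_j .
\]
By Lemma \ref{lem:spectator}, for $1\leq k\leq n$,
\[
\langle\mu_{k+2},\dd\Phi_k\rangle=\pm\langle\dd\mu_{k+2},\Phi_k\rangle=\pm\langle\mu_{k+1},\rho\Phi_k\rangle .
\]
By Lemma \ref{lem:descent}, the right side is $\pm1$ for $k=1$ and is $\pm\langle\mu_{k+1},\dd\Phi_{k-1}\rangle$ for $k\geq2$.
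Hence $\langle\mu_{n+2},\dd\Phi_n\rangle=\pm1$, contradicting $\dd\Phi_n=0$.
\end{proof}

\section{Raviolo vertex algebras that do not lift}
\label{sec:lift}

From now on $m=1$, so that $s=n$.

\subsection{Reversing the line}
\label{sec:reverse}

At the vertex of $\Delta_I$ where every pair has the label $0$, the coefficients of $\cA(I)$ are $\cQ_1(I)\otimes\cO(I)$.
Evaluation at this vertex, at a total order, and at $z=0$ defines an element of $\cR(I)$.
These elements form a map from the associative operad to $\cR$.
We write $\mu$ and $\mu^{\op}$ for the two binary operations; both represent the product of $\cP$.
Every $\cR$-algebra is thus an associative dg algebra, with product given by collision along $\R$.

We try to build an $A_\infty$ isomorphism from $\mu$ to $\mu^\op$ inside $\cR$.
Its components $f_k$ have arity $k$ and degree $1-k$, with $f_1=\mathrm{id}$.
They must satisfy $\dd f_k=o_k$, where, with the usual signs,
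\[
o_k\define\sum_{l=1}^{k-1}\pm f_{k-1}\circ_l\mu+\sum_{i+j=k}\pm\mu^\op\circ(f_i,f_j).
\]
When the equations of lower arity hold, $o_k$ is a cocycle of degree $2-k$.
The cocycle $o_2=\pm(\mu-\mu^\op)$ is exact.
So is $o_k$ for $3\leq k\leq n+1$, since $\cP$ vanishes in degrees strictly between $-n$ and $0$.
We fix solutions $f_2,\dots,f_{n+1}$ of polynomial degree zero and put
\[
o\define[o_{n+2}]\in\cP(I_n).
\]
This class has cohomological degree $-n$ and polynomial degree zero.

\begin{lemma}
\label{lem:o}
One has $\langle o,\Phi_n\rangle=\pm1$.
\end{lemma}

\begin{proof}
Let $c_k=\langle o_{k+2},\Phi_k\rangle$.
Since $\Phi_0=t^0\omega_{xy}$, we have $c_0=\pm1$.
Let $1\leq k\leq n$.
In each term $\mu^\op\circ(f_i,f_j)$ of $o_{k+2}$, one of $f_i,f_j$ has nonzero degree, so the term pairs to zero by Lemma \ref{lem:spectator}(1).
Lemmas \ref{lem:spectator}(2) and \ref{lem:descent} then give
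\[
c_k=\pm\langle f_{k+1},\rho\Phi_k\rangle=\pm\langle f_{k+1},\dd\Phi_{k-1}\rangle=\pm c_{k-1}.\qedhere
\]
\end{proof}

\subsection{Currents supported on a line}

Let $\fg=\bigoplus_{i\geq1}\fg_i$ be an ordinary Lie algebra with $[\fg_i,\fg_j]\subset\fg_{i+j}$.
Define
\[
\cV_\fg\define B\oplus N,\qquad B=\C[h,a_1,\dots,a_n],\qquad N=\fg\otimes\C[h,\pd_1,\dots,\pd_n].
\]
We put $B$ in degree zero and the summand of $N$ belonging to $\fg_i$ in degree $(2i+1)n$.
The operations are as follows.
\begin{itemize}
\item On $B$, the derivation $\pd_r$ is $h\,\pd/\pd a_r$. On $N$ it is multiplication by the variable $\pd_r$.
\item The element $h$ acts on $N$ by multiplication, and $a_r$ acts as $-h$ times differentiation with respect to the variable $\pd_r$. The product of two elements of $N$ is zero.
\item Brackets with $B$ vanish. For $x,y\in\fg[h]$ and polynomials $f,g$,
\[
[f(\pd)x\,{}_\lambda\,g(\pd)y]=f(-\lambda)\,g(\lambda+\pd)\,[x,y].
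\]
\end{itemize}

\begin{prop}
$\cV_\fg$ is an $n$-shifted Poisson vertex algebra in $n$ variables.
The common kernel of $a_1,\dots,a_n$ on $N$ is $\fg[h]$.
\end{prop}

\begin{proof}
On $N$ we have $[\pd_r,a_{r'}]=\delta_{rr'}h$, so the $\pd_r$ are derivations of the square-zero extension $B\oplus N$.
The space $N[n]$ is even, and the bracket is the direct sum of a current algebra and an abelian one.
This gives all the axioms that involve only the bracket.
The Leibniz rule reduces to the $B$-linearity of $[v\,{}_\lambda\,-]$ on $N$, which holds because differentiation in $\pd_r$ commutes with the shift $\pd\mapsto\lambda+\pd$.
The last assertion is immediate.
\end{proof}

For $n=1$, $\cV_\fg$ is a raviolo vertex algebra strongly generated by $h$, $a$ and currents $x\in\fg$ with
\[
x(z)\,y(w)\sim\Omega^0_{z-w}\,[x,y](w).
\]
It has a spin grading in which $a$ and the currents have spin $1$ and $h$ has spin $2$.
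Its spin zero part is spanned by the vacuum, and all spin spaces are finite dimensional if $\fg$ is.

The example is motivated by the following picture.
The field of $a$ is $a+hz$, and the relation $a\cdot x=0$ confines the currents to its zero locus.
That locus is a topological line, and operators on a line must form an associative algebra.
We now make this precise.

\begin{lemma}
\label{lem:evaluate}
For $x,y\in\fg[h]$,
\[
\sum_{\sigma\in S_n}\sgn(\sigma)\,o(x,a_{\sigma(1)},\dots,a_{\sigma(n)},y)=\pm h^n[x,y],
\]
with a sign independent of $x$ and $y$.
\end{lemma}

\begin{proof}
We use \eqref{eq:action}.
As $o$ has degree $-n$, only forests with one edge contribute.
As brackets with $B$ vanish, this edge joins the first and last inputs.
For this forest $F$, the value of $T_F(\lambda,\tau)$ on the antisymmetrized argument is
\[
\det\big(a_r+h\tau_j^r\big)_{j,r}\,e^{\tau_y\cdot\pd}[x,y]=h^n\det\big(\tau_j^r-\tau_y^r\big)_{j,r}\,e^{\tau_y\cdot\pd}[x,y].
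\]
The equality holds because $(a_r+h\tau_y^r)e^{\tau_y\cdot\pd}[x,y]=e^{\tau_y\cdot\pd}(a_r[x,y])=0$.

This series does not depend on $\lambda$.
By \eqref{eq:dual}, the basis element dual to the coefficient of $\lambda^0\tau^\beta$ is $z^\beta\Omega^0_{xy}$, up to a fixed sign.
Since $\Phi_n=D_{\{1,\dots,n\}}\Omega^0_{xy}$, the sum in the statement equals
\[
\pm h^n\sum_\beta\langle o,z_y^\beta\Phi_n\rangle\,\frac{\pd^\beta[x,y]}{\beta!}.
\]
Only $\beta=0$ contributes, because $o$ has polynomial degree zero.
Now apply Lemma \ref{lem:o}.
\end{proof}

\subsection{The obstruction}

We extract a product on $\fg$ from a minimal $A_\infty$ model.
The use of such models to obstruct realizability is classical; see for example \cite{BKS}.

\begin{theorem}
\label{thm:obstruction}
If $\cV_\fg$ lifts to a derived raviolo vertex algebra on $\R\times\C^n$, then $\fg$ has an associative product with $\fg_i\fg_j\subset\fg_{i+j}$ and $xy-yx=[x,y]$.
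\end{theorem}

\begin{proof}
Let $\cW$ be an $\cR$-algebra with $H^\bullet(\cW)=\cV=\cV_\fg$.
The products $\mu$ and $\mu^\op$ define codifferentials $\delta$ and $\delta^\op$ on the tensor coalgebra of $\cW[1]$.
By homotopy transfer \cite[Chapters 9 and 10]{LV}, there is a codifferential $b$ on the tensor coalgebra of $\cV[1]$, together with dg coalgebra maps $\iota$ from $b$ to $\delta$ and $\pi$ from $\delta$ to $b$ whose linear parts induce the identity on cohomology.
Writing $\bar v$ for $v$ viewed in $\cV[1]$, we have $b_1=0$ and $b_2(\bar v,\bar w)=(-1)^{|v|}\overline{vw}$.
As an operation on $\cV$, $b_k$ has degree $2-k$.

Put
\[
\epsilon=\sum_{\sigma\in S_n}\sgn(\sigma)\,\bar a_{\sigma(1)}\otimes\cdots\otimes\bar a_{\sigma(n)},
\]
and for $x,y\in\fg[h]$ define
\[
\overline{x*y}=b_{n+2}(\bar x\otimes\epsilon\otimes\bar y).
\]
If $x\in\fg_i[h]$ and $y\in\fg_j[h]$, then $x*y$ has degree $(2i+2j+1)n$, so it lies in $\fg_{i+j}[h,\pd]$.
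We will use three vanishing statements.
\begin{enumerate}
\item[(a)] All degrees of $\cV$ are multiples of $n$.
Hence $b_k=0$ unless $k\equiv2 \bmod n$, and the $k$th component of a coalgebra endomorphism vanishes unless $k\equiv1\bmod n$.
\item[(b)] $\cV$ vanishes in the degrees $2n,4n,\dots$.
Hence an operation of degree $-n$ with one input in $N$ and the rest in $B$ is zero.
So is an operation of degree $-2n$ with two inputs in $N$ and the rest in $B$.
\item[(c)] Applying $b_2$ at any two adjacent positions of $\bar x\otimes\epsilon\otimes\bar y$ gives zero.
Indeed, $xa_r=a_ry=0$, the $a_r$ commute, and $\epsilon$ is alternating in their indices.
\end{enumerate}

\smallskip
\emph{The product preserves $\fg[h]$.}
Let $u\in B$ and evaluate the relation $b^2=0$ on $\bar u\otimes\bar x\otimes\epsilon\otimes\bar y$.
By (a), only composites of $b_2$ and $b_{n+2}$ occur.
By (b), $b_{n+2}(\bar u\otimes\bar x\otimes\epsilon)=0$.
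By (c), what remains is
\[
(ux)*y=u(x*y).
\]
Taking $u=a_r$ shows that $x*y\in\fg[h]$.
Taking $u=h$ shows that $*$ is $\C[h]$-linear in its first argument.

\smallskip
\emph{The product is associative.}
Let $w\in\fg[h]$ and evaluate $b^2=0$ on $\bar x\otimes\epsilon\otimes\bar y\otimes\epsilon\otimes\bar w$.
By (a), the inner operation is $b_2$, $b_{n+2}$ or $b_{2n+2}$.
An inner $b_2$ gives zero by (c), and an inner $b_{2n+2}$ gives zero by (b).
Any $n+2$ consecutive entries include at least one of $x,y,w$, so by (b) an inner $b_{n+2}$ gives zero unless it acts on $\bar x\otimes\epsilon\otimes\bar y$ or on $\bar y\otimes\epsilon\otimes\bar w$.
Since $\bar x\otimes\epsilon$ has odd degree, the relation reads
\[
(x*y)*w-x*(y*w)=0 .
\]

\smallskip
\emph{The commutator is the bracket.}
Consider the involution of a tensor coalgebra that reverses a tensor of length $k$, with its Koszul sign, and multiplies it by $(-1)^k$.
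Conjugation by it takes $\delta$ to $\delta^\op$.
It takes $b$ to a codifferential $b^\op$, and $\pi$ to a dg coalgebra map $\pi^\op$ from $\delta^\op$ to $b^\op$ with the same linear part.
Reversal with Koszul signs fixes $\epsilon$.
As $\bar x,\bar y$ have the parity of $n-1$ and $\epsilon$ that of $n$, it sends $\bar x\otimes\epsilon\otimes\bar y$ to $(-1)^{n-1}\bar y\otimes\epsilon\otimes\bar x$.
Conjugation contributes a further sign $(-1)^{n+3}$, so that
\[
b^\op_{n+2}(\bar x\otimes\epsilon\otimes\bar y)=\overline{y*x}.
\]

Let $f$ be the coalgebra endomorphism whose only nonzero components are the actions on $\cW$ of the elements $f_1,\dots,f_{n+1}$ of Section \ref{sec:reverse}.
By construction, the components of $\delta^\op f-f\delta$ vanish in arities at most $n+1$, and the component of arity $n+2$ is $\pm o_{n+2}$.
Put $\varphi=\pi^\op f\iota$, so that $\varphi_1=\mathrm{id}$ and
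\[
b^\op\varphi-\varphi b=\pi^\op(\delta^\op f-f\delta)\iota .
\]
In arity $n+2$, the right side is the action of $\pm o$ on $\cV$.
By (a), the left side in this arity is
\[
b^\op_{n+2}-b_{n+2}+b_2^\op(\varphi_{n+1}\otimes1+1\otimes\varphi_{n+1})-\sum_{l=0}^{n}\varphi_{n+1}(1^{\otimes l}\otimes b_2\otimes1^{\otimes(n-l)}).
\]
Evaluate on $\bar x\otimes\epsilon\otimes\bar y$.
The third term vanishes by (b), since $\varphi_{n+1}$ has degree $-n$ as an operation on $\cV$.
The last vanishes by (c).
Lemma \ref{lem:evaluate} now gives
\[
x*y-y*x=\pm h^n[x,y],
\]
with a sign independent of $x$ and $y$.
Replacing $*$ by its negative if necessary, we may take this sign to be positive.

This identity shows that $*$ is also $\C[h]$-linear in its second argument.
It therefore descends to $\fg[h]/(h-1)=\fg$, where it is the required product.
\end{proof}

\subsection{An example}

Let $\mathfrak f$ be the Lie algebra with basis $e_i\in\mathfrak f_i$, $1\leq i\leq4$, whose only nonzero brackets, up to skew-symmetry, are
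\[
[e_1,e_2]=e_3,\qquad[e_1,e_3]=e_4 .
\]

\begin{corollary}
\label{cor:counter}
For every $n\geq1$, the algebra $\cV_{\mathfrak f}$ does not lift and $\cR_{1,n}$ is not formal.
In particular, there is a raviolo vertex algebra with six strong generators which is not the cohomology of any derived raviolo vertex algebra on $\R\times\C$.
\end{corollary}

\begin{proof}
Suppose $\mathfrak f$ has a product as in Theorem \ref{thm:obstruction}.
Then $e_1^2$ is a multiple of $e_2$ that commutes with $e_1$, so $e_1^2=0$.
Write $e_1e_2=\alpha e_3$ and $e_1e_3=\beta e_4$, so that $e_2e_1=(\alpha-1)e_3$ and $e_3e_1=(\beta-1)e_4$.
Associativity of $e_1e_1e_2$, $e_2e_1e_1$ and $e_1e_2e_1$ gives
\[
\alpha\beta=0,\qquad(\alpha-1)(\beta-1)=0,\qquad\alpha(\beta-1)=(\alpha-1)\beta .
\]
The last equation says $\alpha=\beta$, and then the first two are incompatible.
So $\cV_{\mathfrak f}$ does not lift.

By Theorem \ref{thm:pva}, $\cV_{\mathfrak f}$ is a local $H^\bullet(\cR_{1,n})$-algebra.
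If $\cR_{1,n}$ were formal, it would lift by Hinich's theorem.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{GKW}

\bibitem[AKY]{AKY} L.~Alfonsi, H.~Kim and C.~A.~S.~Young, \emph{Raviolo vertex algebras, cochains and conformal blocks}, arXiv:2401.11917.

\bibitem[BG]{BG} P.-H.~Balduf and D.~Gaiotto, \emph{Combinatorial proof of a non-renormalization theorem}, arXiv:2408.03192.

\bibitem[BH]{BH} P.~Boavida de Brito and G.~Horel, \emph{On the formality of the little disks operad in positive characteristic}, J. London Math. Soc. \textbf{104} (2021).

\bibitem[BKS]{BKS} D.~Benson, H.~Krause and S.~Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem[But]{But} D.~Butson, \emph{Equivariant localization in factorization homology and applications in mathematical physics I: Foundations}, arXiv:2011.14988.

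\bibitem[Coh]{Coh} F.~R.~Cohen, \emph{The homology of $C_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[FGY]{FGY} L.~O.~Felder, Z.~Gui and C.~A.~S.~Young, \emph{Higher chiral algebras in a polysimplicial model}, arXiv:2506.09728.

\bibitem[Fre]{Fre} B.~Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Parts 1 and 2, Math. Surveys Monogr. 217, Amer. Math. Soc., 2017.

\bibitem[FW]{FW} B.~Fresse and T.~Willwacher, \emph{The intrinsic formality of $E_n$-operads}, J. Eur. Math. Soc. \textbf{22} (2020), arXiv:1503.08699.

\bibitem[GKW]{GKW} D.~Gaiotto, J.~Kulp and J.~Wu, \emph{Higher operations in perturbation theory}, arXiv:2403.13049.

\bibitem[GW]{GW} N.~Garner and B.~R.~Williams, \emph{Raviolo vertex algebras}, arXiv:2308.04414.

\bibitem[Hin]{Hin} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997).

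\bibitem[HKP]{HKP} R.~Hortsch, I.~Kriz and A.~Pultr, \emph{A universal approach to vertex algebras}, arXiv:1006.0027.

\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. \textbf{48} (1999).

\bibitem[LV]{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[LYZ]{LYZ} S.~Li, P.~Yang and J.~Zhou, \emph{On the formality of configuration spaces of $\R^{n'}\times\C^n$}, arXiv:2608.28200.

\bibitem[OY]{OY} J.~Oh and J.~Yagi, \emph{Poisson vertex algebras in supersymmetric field theories}, Lett. Math. Phys. \textbf{110} (2020).

\bibitem[Pet]{Pet} D.~Petersen, \emph{Minimal models, GT-action and formality of the little disk operad}, Selecta Math. \textbf{20} (2014).

\bibitem[Sin]{Sin} D.~Sinha, \emph{The homology of the little disks operad}, arXiv:math/0610236.

\bibitem[Tam]{Tam} D.~Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. \textbf{66} (2003).

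\bibitem[VG]{VG} A.~N.~Varchenko and I.~M.~Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987).

\bibitem[WW]{WW} M.~Wang and B.~R.~Williams, \emph{On the renormalization and quantization of topological-holomorphic field theories}, arXiv:2407.08667.

\end{thebibliography}
\end{document}
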